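# Exactly Periodic Oscillons and Vortices in Interacting Relativistic Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Klein-Gordon model of an exciton condensate in a two dimensional Dirac material, in which long-lived oscillating holes have been observed numerically. We prove that the model has holes that live forever. For every amplitude of the condensate we construct smooth, exactly periodic solutions that approach the background at large distance: radial ones, which collapse and revive indefinitely, and a rotating vortex whose centre stays empty. At small amplitude we obtain vortices of every winding number, with a Gross-Pitaevskii core and a radiation tail smaller than any power of the amplitude.

## I. Introduction

Excitons in gapped Dirac materials inherit a pseudo-relativistic dispersion, so their condensate can be modelled by a wave equation of second order in time. Di Mauro Villari, Galbraith and Biancalana [1] derived such a model, a real cubic Klein-Gordon equation with repulsive interaction. In their simulations a Gaussian hole in a uniform condensate collapses and revives many times. They identified it as an oscillon and left a rigorous explanation of its longevity open.

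In this paper we prove that the same equation has oscillating holes of infinite lifetime, at every amplitude. In Section II we reduce the problem to an evolution in the radius, and in Section III we state the results. Section IV constructs the radial states, and Sections V and VI the vortices. The technical lemmas are proved in the appendices.

Planar oscillons around a static vacuum have been studied numerically [2] and through formal quasi-breather expansions [3]. In one dimension, small exponentially localised breathers generically do not exist [4]. The closest existence theorems concern *weakly localised* breathers, which have slowly decaying tails. Scheider [5] obtained them in three dimensions, near a static solution. Mandel and Scheider [6] included two dimensions, but need a nonlinear coefficient that decays at infinity. Both works concern fields that vanish at infinity. Real rotating waves have been constructed in a ball [7], and dark breathers on lattices [8]. We know of no earlier construction, for the equation of Ref. [1], of an exactly periodic hole in an oscillating background.

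Our method uses several known ideas: a spatial coordinate as evolution variable [9], the potential well of Payne and Sattinger [10], and topological shooting. The far field analysis draws on virial arguments near a ground state [11] and on convergence proofs for more strongly damped Klein-Gordon equations [12].

## II. Mean field model and uniform condensate

After the dispersion coefficient is scaled out, the model of Ref. [1] reads

$$\partial_\tau^2\psi-\nabla^2\psi+\psi+\psi^3=0,\qquad \mathbf x\in\mathbb R^2. \tag{1}$$

A uniform condensate of amplitude $A_0>0$, released from rest, follows the Duffing oscillation $q(\tau)$ with $q(0)=A_0$. Its angular frequency $\Omega$ exceeds 1. With $\theta$ the polar angle and $\ell\ge0$ an integer, we set

$$\psi=\Omega\,\Phi(r,s),\qquad r=\Omega|\mathbf x|,\qquad s=\Omega\tau-\ell\theta,\qquad \Phi=\sum_{n=1,3,5,\dots}a_n(r)\cos ns .$$

Equation (1) becomes

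$$\Phi_{rr}+\frac{\Phi_r}{r}-c\,\Phi_{ss}=\mu\Phi+\Phi^3,\qquad c=1-\frac{\ell^2}{r^2},\qquad \mu=\Omega^{-2}\in(0,1). \tag{2}$$

This is elliptic inside the light cylinder $r=\ell$ and hyperbolic outside it.

Let $X$ be the space of $H^1$ cosine series with odd harmonics only. We write $\langle\cdot\rangle$ for the average over $s$, $\|u\|^2=\langle u^2\rangle$, and $(u)_n$ for the coefficient of $\cos ns$. Define

$$W(u)=\tfrac12\|u_s\|^2-\tfrac\mu2\|u\|^2-\tfrac14\langle u^4\rangle ,$$

$$K=\|\Phi_r\|^2,\quad B=\|\Phi_s\|^2,\quad M=\|\Phi\|^2,\quad P=\langle\Phi^4\rangle,\quad H=\tfrac12K+\tfrac c2B-\tfrac\mu2M-\tfrac14P .$$

Equation (2) gives

$$H'=-\frac Kr+\frac{\ell^2B}{r^3},\qquad (r^2H)'=2rW(\Phi),\qquad (rM')'=2r(K-cB+\mu M+P). \tag{3}$$

The background is the critical point $Q$ of $W$ defined by $q(\tau)=\Omega Q(\Omega\tau)$. Put $m=W(Q)$. The following lemmas are proved in Appendices A, B and C.

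**Lemma 1.** *We have $0<m\le1/6$, and every critical point of $W$ in $X$ other than $0,\pm Q$ has $W>6$. If $\langle u^4\rangle=4m$ then $W(u)\ge m$. On $X$ the operator $L=-\partial_s^2-\mu-3Q^2$ has one negative eigenvalue and no kernel.*

**Lemma 2.** *Every smooth value $\Phi(\ell,\cdot)\in X$ determines a unique solution of (2) for which $\psi$ is smooth in a disc of radius larger than $\ell/\Omega$. It depends continuously on the data and continues outwards as long as $\sum|a_n|$ is bounded. If $\ell\ge1$ it vanishes at $r=0$, and for $r\ge\ell$*

$$|a_n(r)|\le|a_n(\ell)|+\ell|a_n'(\ell)|\ln\frac r\ell+\int_\ell^r\rho\ln\frac r\rho\,\big|(\mu\Phi+\Phi^3)_n\big|\,d\rho. \tag{4}$$

**Lemma 3.** *Let $\Phi$ exist for all $r$, with $B+K$ bounded. Then $H$ has a limit $H_\infty$, and along some sequence $r_j\to\infty$ the profiles $\Phi(r_j)$ converge uniformly to a critical point $u$ with $W(u)=H_\infty$. If $u=\pm Q$, then $\|\Phi-u\|_{H^1}+\|\Phi_r\|=O(r^{-1/2})$.*

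## III. Oscillons and vortices of infinite lifetime

We call $\psi$ a *periodic state of winding $\ell$* if it is a smooth real solution of (1) on $\mathbb R^{2+1}$ of the above form, hence of period $2\pi/\Omega$, and

$$|\psi(\mathbf x,\tau)-q(\tau-\ell\theta/\Omega)|\le C(1+|\mathbf x|)^{-1/2}\quad\text{for all }\mathbf x,\tau .$$

**Theorem 1.** *Let $A_0>0$ be arbitrary.*

*(a) For every smooth $g\in X$ with $\|g_s\|^4<16\langle g^4\rangle$ there is a radial periodic state such that $\psi(0,\tau)$ is a nonzero multiple of $g(\Omega\tau)$. In particular there is one with*

$$\psi(0,0)=0,\qquad \partial_\tau\psi(\mathbf x,0)=0,\qquad \psi(\mathbf x,0)\to A_0\ \text{ as }|\mathbf x|\to\infty .$$

*(b) There is a periodic state of winding 1. It rotates rigidly and vanishes at the origin at all times.*

The particular state in (a) starts as a hole at rest in a uniform condensate, as in Ref. [1], and is recovered exactly after every period. We may also cut its initial profile off to the constant $A_0$ beyond a radius $R_0$. By finite propagation speed the solution is unchanged for $|\mathbf x|<R_0-|\tau|$. Thus compactly supported holes exist whose core revives exactly for any prescribed number of periods.

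A permanently empty centre requires winding. For a radial state, (3) gives $W(\Phi(0))=m+\int_0^\infty K\,dr/r\ge m>0$, so $\psi(0,\tau)$ cannot vanish identically.

For the second result we use the Gross-Pitaevskii vortex. For each $\ell\ge1$ the equation

$$f''+f'/R-\ell^2f/R^2+f-f^3=0$$

has a solution $f_\ell$ that increases from 0 to 1, such that $f_\ell(R)e^{i\ell\theta}$ is smooth and $1-f_\ell=O(R^{-2})$ [13].

**Theorem 2.** *Let $\ell\ge1$ and $N\ge3$. For all small $A_0$ there is a periodic state of winding $\ell$ such that, for all $\mathbf x$ and $\tau$,*

$$\Big|\psi-A_0f_\ell\big(\tfrac{\sqrt3}2A_0|\mathbf x|\big)\cos(\Omega\tau-\ell\theta)\Big|\le CA_0^3,$$

$$|\psi-q(\tau-\ell\theta/\Omega)|\le\frac{CA_0}{(1+A_0|\mathbf x|)^2}+CA_0^N ,$$

*where $C$ depends only on $\ell$ and $N$.*

The hole therefore has width of order $1/A_0$, and its radiation tail can be made smaller than any prescribed power of $A_0$.

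## IV. Radial oscillons

We first prove a shooting principle that covers both parts of Theorem 1. Take $r_1=0$ if $\ell=0$ and $r_1=\sqrt3$ if $\ell=1$. For $r\ge r_1$ set $\lambda=\sqrt c$, $\Phi=\lambda\Psi$ and $d\zeta=\lambda\,dr$. Then

$$\Psi_{\zeta\zeta}+\gamma\Psi_\zeta-\Psi_{ss}=p\Psi+\Psi^3,\qquad \gamma=\partial_\zeta\ln(r\lambda^3)>0,\qquad p=\frac{\mu}{\lambda^2}-\frac{\lambda''+\lambda'/r}{\lambda^3}.$$

For $\ell=0$ we have $p=\mu$. For $\ell=1$, with $y=r^2$,

$$p=\mu+\frac{\mu}{y-1}+\frac{2y-1}{(y-1)^3},$$

which decreases to $\mu$. Let $\tilde K=\|\Psi_\zeta\|^2$, and let $\tilde B,\tilde M,\tilde P$ be $B,M,P$ evaluated on $\Psi$. The energy $\tilde H=\frac12\tilde K+W(\Psi)-\frac12(p-\mu)\tilde M$ satisfies

$$\tilde H_\zeta=-\gamma\tilde K-\tfrac12p_\zeta\tilde M,\qquad \tilde M_{\zeta\zeta}+\gamma\tilde M_\zeta=4\tilde K+\tilde P-4\tilde H\ge\tilde M^2-4\tilde H. \tag{5}$$

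**Lemma 4.** *Let $\Phi_\alpha$, $0\le\alpha\le\alpha_+$, be a continuous family of solutions existing up to $r_1$, with $\Phi_0=0$. Put $D=p(r_1)-\mu$ and suppose that at $r_1$:*

*(i) $\tilde M<4$ and $\tilde H+2D<4$ for every $\alpha$;*

*(ii) $\tilde M\ge D$, $\tilde M_\zeta\ge0$ and $\tilde M^2-2D\tilde M>4\tilde H$ for $\alpha=\alpha_+$.*

*Then, for some $\alpha\in(0,\alpha_+)$, either $\Phi_\alpha$ or $-\Phi_\alpha$ is a periodic state.*

*Proof.* As long as $\tilde M\le4$, the function $Z=\tilde H+2(p-\mu)$ is nonincreasing by (5), and

$$\tfrac12\tilde K+W(\Psi)\le Z<4 .$$

Functions in $X$ vanish at $s=\pi/2$, so $\|\Psi\|_\infty^2\le\pi(\tilde M\tilde B)^{1/2}$ and $\tilde P\le\pi\tilde M^{3/2}\tilde B^{1/2}$. Hence $\tilde B+\tilde K$ stays bounded and the solution continues.

We say that $\alpha$ *escapes* if $\tilde M$ reaches 4. At the first such radius $\tilde M_\zeta>0$. Otherwise (5) would give $\tilde M_\zeta=0$ and $\tilde M_{\zeta\zeta}>0$, which is impossible at a first arrival from below. The escaping set is therefore open.

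This set contains $\alpha_+$. Indeed, while $\tilde M$ increases we have $\tilde H\le\tilde H(r_1)+\frac12D\tilde M$. By (ii) and (5), $(r\lambda^3\tilde M_\zeta)_\zeta\ge kr\lambda^3$ for some $k>0$, so $\tilde M$ keeps increasing until it reaches 4.

We say that $\alpha$ is *trapped* if, before any escape, $Z<m$ and $\tilde P<4m$ at some radius. By Lemma 1, $\tilde P$ cannot reach $4m$ afterwards, so $\tilde M<1$ from then on. The trapped set is open, is disjoint from the escaping set, and contains $0$.

Some $\alpha$ therefore belongs to neither set. Its solution is global and bounded, with $H_\infty=\lim Z<4$. By Lemma 1, the limit $u$ in Lemma 3 is $0$ or $\pm Q$. If $u=0$ then $\alpha$ is trapped. Thus $u=\pm Q$, and Lemma 3 gives the decay. ∎

To prove Theorem 1(a), normalise $\|g\|=1$ and take $\ell=0$, $\Phi_\alpha(0)=\alpha g$. Then $D=0$, $M(0)=\alpha^2$, $M'(0)=0$, and

$$H(0)=W(\alpha g)\le h:=\frac{\|g_s\|^4}{4\langle g^4\rangle}<4 .$$

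Lemma 4 applies with any $\alpha_+<2$ such that $\alpha_+^4>4h$. For the hole we take $g=\cos s-\cos3s$, which vanishes at $s=0$. It has $\|g_s\|^2=5$ and $\langle g^4\rangle=7/4$, so the condition reads $25<28$.

## V. Vortices at arbitrary amplitude

We now prove Theorem 1(b) by verifying (i) and (ii) for every $\mu\in(0,1)$. Take $\ell=1$ and $\Phi(1)=\alpha\cos s$ with $0\le\alpha\le9/10$. Write $\Phi=a\cos s+w$, where $w$ contains the harmonics $n\ge3$, and put

$$y=r^2,\qquad \bar a=\tfrac9{10}y^{1/3},\qquad V=\tfrac13\sum_{n\ge3}n|a_n| .$$

Then $\sum_{n\ge3}|a_n|\le V$, $\|w\|^2\le\frac12V^2$ and $\|w_s\|^2\le\frac92V^2$. We also have

$$\tfrac13\sum_{n\ge3}n|(\Phi^3)_n|\le S:=\tfrac14|a|^3+3a^2V+\tfrac92|a|V^2+2V^3. \tag{6}$$

To see this, note that $\cos js\cos ks\cos ns$ is the mean of the four functions $\cos(j\pm k\pm n)s$. The mean of $|j\pm k\pm n|$ equals $n$ if $j=k=1$ and $n\ge3$. In general it is at most $(j^2+k^2+n^2)^{1/2}$. This is at most $kn/2$ if $j=1$ and $k,n\ge3$, and at most $2jkn/9$ if $j,k,n\ge3$.

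**Inside the light cylinder.** On the half disc $r\le1$, $|s|\le\pi/2$, the function $0$ is a subsolution and $\frac17\alpha r(8-y)\cos s$ is a supersolution. Hence

$$0\le a\le\tfrac17\alpha r(8-y)\le\min\big(\bar a,\tfrac{36}{35}r\big),\qquad a'(1)\ge\tfrac57\alpha. \tag{7}$$

For $n\ge3$,

$$-a_n''-a_n'/r+\big[n^2(1/y-1)+\mu\big]a_n=-(\Phi^3)_n,\qquad a_n(0)=a_n(1)=0 .$$

The bracket is positive. Therefore $|a_n|$ is bounded by the solution of Poisson's equation on the unit disc with source $|(\Phi^3)_n|$ and zero boundary value.

If $V\le1/50$ on $[0,1]$, then (6) and (7) give $S\le y/4+1/500$, and so $V\le1/64+1/2000<1/50$. By continuity from $\alpha=0$ this holds for all our $\alpha$. The same comparison gives

$$\tfrac13\sum_{n\ge3}n|a_n'(1)|\le\int_0^1rS\,dr\le0.0635 .$$

**Outside the light cylinder.** On $1\le y\le3$ we claim that $V<y^3/120$ as long as $|a|\le\bar a$. While both bounds hold we have $|a|<1.3$ and $V\le9/40$, whence

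$$\mu V+S\le\tfrac3{16}y+\tfrac{15}2V\le\tfrac3{16}y+\tfrac1{16}y^3 .$$

Summing (4) and integrating, we get

$$V\le0.009\ln r+\tfrac3{256}(y^2-1)+\tfrac1{1024}(y^4-1)<0.0081\,y^3<y^3/120 .$$

Here we used $\ln r\le y^3/16$, $y^2-1\le0.385\,y^3$ and $y^4-1\le3y^3$. Since $V(1)=0$, the claim follows by continuity.

**Choice of $\alpha_+$.** Increase $\alpha$ from zero, and let $\alpha_+\le9/10$ be the first value for which $|a|$ touches $\bar a$ on $1\le y\le3$. By the claim, all solutions with $\alpha\le\alpha_+$ exist up to $r_1=\sqrt3$.

Contact cannot occur at $y=1$, by (7), because $\bar a'(1)=\frac23\bar a(1)$ and $\frac57>\frac23$.

Suppose that it occurs in the interior, say with $a=\bar a$ (otherwise use $-\Phi$). There $a'=\bar a'$ and $a''\le\bar a''$, so the first harmonic of (2) gives

$$(\Phi^3)_1\le\Big(1-\frac5{9y}\Big)\bar a\le0.483\,y^{2/3}\bar a .$$

The last bound follows by maximising at $y=25/18$. On the other hand $V/\bar a<0.174$, so

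$$(\Phi^3)_1=\tfrac34\bar a^3+\tfrac34\bar a^2a_3+6\bar a\langle w^2\cos^2s\rangle+(w^3)_1\ge\tfrac34\bar a^3-\tfrac34\bar a^2V-V^3>0.49\,y^{2/3}\bar a .$$

This is a contradiction. Contact therefore occurs at $r_1$, where

$$a^2/2=\bar M:=\bar a(r_1)^2/2\in(0.842,0.843),\qquad raa'\ge\tfrac43\bar M>1.12\qquad(\alpha=\alpha_+). \tag{8}$$

**Verification of (i).** For all $\alpha\le\alpha_+$ the bounds on $a$ and $V$ give

$$\int_0^{r_1}r\|w_s\|^2dr\le\frac94\Big(\frac1{2500}+\frac{3^7}{7\cdot120^2}\Big)<\frac1{20},$$

$$\int_0^{r_1}r|a|^3V\,dr\le\frac{0.729}2\Big(\frac1{100}+\frac{3^5}{600}\Big)<0.16 .$$

Since $P\ge M^2\ge a^4/4$ and $a^2\le\bar a^2<2$,

$$2W(\Phi)\le(1-\mu)(\bar a^2/2-\bar a^4/8)+\|w_s\|^2 .$$

The second identity in (3) now yields, at $r_1$,

$$4H\le(1-\mu)\big(\tfrac65\bar M-\tfrac37\bar M^2\big)+\tfrac1{15}\le0.71(1-\mu)+0.07. \tag{9}$$

The third identity, with $c\le0$ for $r\le1$ and $c\le2/3$ afterwards, yields $rM'\ge-\frac43(\bar M+\frac1{20})>-1.2$. Also $M\le\bar M+\frac12(9/40)^2<0.87$.

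At $r_1$ the change of variables of Section IV gives

$$\tilde M=\tfrac32M,\qquad \tilde H=\tfrac94\Big(H-\frac{rM'}{12}-\frac M6\Big),\qquad D=\frac58+\frac\mu2 ,$$

and $\tilde M_\zeta$ has the sign of $rM'-M$. Thus $\tilde M<1.31$ and $\tilde H+2D<0.7+2.25<4$, which is (i).

**Verification of (ii).** Projecting (2) on $w$ gives

$$(r\,\partial_r\|w\|^2)'=2r\big(\|w_r\|^2-c\|w_s\|^2+\mu\|w\|^2+\langle\Phi^3w\rangle\big).$$

The cube is monotone, so $\langle\Phi^3w\rangle\ge\langle a^3\cos^3s\;w\rangle\ge-|a|^3V/8$. At $r_1$ this gives

$$r\,\partial_r\|w\|^2\ge-2\Big(\frac23\cdot\frac1{20}+\frac{0.16}8\Big)>-0.11 .$$

For $\alpha=\alpha_+$, (8) then implies $rM'>1>M>0.842$. Hence $\tilde M_\zeta>0$ and $\tilde M>9/8>D$. Finally, by (9),

$$\begin{aligned}\tfrac49(\tilde M^2-2D\tilde M-4\tilde H)&=M^2+\tfrac13rM'-\big(\tfrac16+\tfrac23\mu\big)M-4H\\&>0.708+0.333-0.145-0.58\mu-0.71(1-\mu)-0.07\\&=0.116+0.13\mu>0 .\end{aligned}$$

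This is (ii), and Lemma 4 proves Theorem 1(b).

## VI. Vortices at small amplitude

To prove Theorem 2 we build an approximate solution without radiation and then shoot in a thin tube around it. Put $\epsilon^2=1-\mu$, $R=\epsilon r$, $\delta=\epsilon^N$ and $f=f_\ell$. Define

$$\mathcal L=-\partial_R^2-R^{-1}\partial_R+\ell^2R^{-2}-1+3f^2,\qquad \eta=f(\ell/2)^3 .$$

Considering $R\le\ell/2$ and $R\ge\ell/2$ separately, we find

$$\mathcal L(f+\eta)=2f^3+\eta(\ell^2R^{-2}-1+3f^2)\ge\eta. \tag{10}$$

**Multiple scale expansion.** With $\Phi=\epsilon F(R,s)$, equation (2) reads

$$F_{ss}+F=\epsilon^2\big(F_{RR}+R^{-1}F_R+\ell^2R^{-2}F_{ss}+F-F^3\big).$$

Let $\mathcal S$ consist of finite sums $\sum h_n(R)\cos ns$ over odd $n$, in which $h_ne^{in\ell\theta}$ is smooth on the plane and $h_n-h_n(\infty)$ is $O(R^{-2})$ together with all its derivatives. This class is closed under triple products and under the differential operator on the right.

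Insert $F=\sum\epsilon^{2k}F_k$ with $F_0=\frac2{\sqrt3}f\cos s\in\mathcal S$. Order $\epsilon^{2k}$ determines the higher harmonics of $F_k$ algebraically. The next order gives $\mathcal Lh=\sigma$ for its first harmonic $h$, where $\sigma\cos s\in\mathcal S$ is known.

This equation has a solution in the class. By (10), the Dirichlet solutions on $[1/j,j]$ are bounded by $C(f+\eta)$, so a subsequence converges to a bounded solution. The singularity of $he^{i\ell\theta}$ at the origin is removable. At infinity the potential in $\mathcal L$ is $2+O(R^{-2})$, and comparison with $CR^{-2}$ gives $h-\sigma(\infty)/2=O(R^{-2})$. The bounds on derivatives follow from the equation.

At $R=\infty$ this recursion is the convergent Poincaré-Lindstedt series of $Q/\epsilon$. We truncate at a high order and add the remainder of that series, multiplied by a smooth cutoff that vanishes near $R=0$ and equals 1 for $R\ge1$. The result $\Phi^a$ solves (2) up to a residual $\mathcal R$, and

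$$\Phi^a=\tfrac2{\sqrt3}\epsilon f\cos s+O(\epsilon^3),\qquad |\Phi^a-Q|+\frac{|\Phi^a_r|}\epsilon\le\frac{C\epsilon}{(1+R)^2},\qquad |\mathcal R|\le\frac{C\epsilon^4\delta}{(1+R)^2}. \tag{11}$$

The same bounds hold for $s$-derivatives.

**Crossing the light cylinder.** Prescribe $\Phi(\ell)=\Phi^a(\ell)+\alpha\cos s$ with $|\alpha|\le\delta$. Write $v=\Phi-\Phi^a=z\cos s+w$, where $w$ contains the harmonics $n\ge3$.

The maximum principle of Appendix B and the Duhamel bound (4) show that the solution exists up to $2\ell$, with $v$ and its $s$-derivatives $O(\delta)$. The function $\alpha(r/\ell)^\ell\cos s$ solves the linear part of (2) with $\mu=1$. Its difference from $v$ therefore vanishes at $r=\ell$ and has a source $O(\epsilon^2\delta)$. The same estimates give

$$v=\alpha(r/\ell)^\ell\cos s+O(\epsilon^2\delta)\quad\text{in }C^1\text{ on }\ell\le r\le2\ell. \tag{12}$$

**The tube.** Put $b=\delta(f+\eta)$. For $r\ge2\ell$ we claim that

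$$\|w\|_{H^1}+\|v_r-z'\cos s\|\le C\epsilon\delta\quad\text{as long as }|z|\le b. \tag{13}$$

By continuity we may assume $\|w\|_{H^1}\le\delta$ in proving this. The first harmonic of (2) then gives

$$\mathcal Lz=O(\|w\|_{H^1}+\epsilon^2\delta). \tag{14}$$

For $R\le1$ use $\mathcal E=\|w_r\|^2+c\|w_s\|^2-\mu\|w\|^2$, which is at least $\|w_r\|^2+\frac12\|w_s\|^2$. It satisfies $\mathcal E'\le Cr^{-3}\mathcal E+C\epsilon^2\delta\sqrt{\mathcal E}$. Integration up to $r=1/\epsilon$ proves (13) there. Equation (14) on $\frac12\le R\le1$ also gives $z'=O(\epsilon\delta)$ at $R=1$.

For $R\ge1$ use

$$\mathcal H=\tfrac12\|v_r\|^2+\tfrac c2\|v_s\|^2-\tfrac\mu2\|v\|^2-\big\langle\tfrac32(\Phi^a)^2v^2+\Phi^av^3+\tfrac14v^4\big\rangle ,$$

which is $O(\epsilon^2\delta^2)$ at $R=1$. By (11) and Young's inequality,

$$\mathcal H'\le\frac{\ell^2}{r^3}\|v_s\|^2-\big\langle\Phi^a_r(3\Phi^av^2+v^3)\big\rangle+\frac r4\|\mathcal R\|^2\le\frac{C\epsilon^3\delta^2}{R^2}.$$

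Hence $\mathcal H\le C\epsilon^2\delta^2$. Since $c-\mu=O(\epsilon^2)$ in this region,

$$\mathcal H\ge\tfrac12\|v_r\|^2+\tfrac14\|w_s\|^2-C\epsilon^2\delta^2 .$$

This completes the proof of (13).

**Shooting.** Classify $\alpha$ by the sign of $z$ at the first $r\ge2\ell$ where $|z|\ge b$, if there is one. By (12), $\alpha=\delta$ and $\alpha=-\delta$ have opposite signs, and any contact at $r=2\ell$ is a transversal exit.

Later contacts are also transversal. A tangency would give $|\mathcal Lz|\ge\eta\delta$ by (10), whereas $\mathcal Lz=O(\epsilon\delta)$ by (13) and (14). The two classes are therefore open and disjoint, and some $\alpha$ belongs to neither.

For that $\alpha$ the solution is global, $B+K$ is bounded, and $|\Phi-\Phi^a|\le C\epsilon^N$ everywhere. The only critical point that close to $Q$ is $Q$ itself, so Lemma 3 shows that $\Phi$ is a periodic state. Theorem 2 follows from (11), $A_0=\frac2{\sqrt3}\epsilon+O(\epsilon^3)$ and the boundedness of $Rf'(R)$.

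## VII. Conclusions

We have proved that the relativistic condensate model of Ref. [1] supports exactly periodic holes at every amplitude, both radial and rotating. At small amplitude the rotating ones are Gross-Pitaevskii vortices, dressed with higher harmonics and a tail that can be made smaller than any power of the amplitude.

These states are weakly localised in the sense of Refs. [5,6], and we do not claim that their tails have finite energy. Nor do we claim that the Gaussian data of Ref. [1] converge to them, or that they are stable. The uniform background itself has a narrow band of parametric instability [14], which should limit the observable lifetime in the presence of noise. Higher windings at large amplitude remain open.

## Appendix A: The uniform condensate

We prove Lemma 1. Critical points of $W$ solve $u_{ss}+\mu u+u^3=0$. The even solution of amplitude $A$ has period

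$$T(A)=4\int_0^{\pi/2}\big[\mu+\tfrac12A^2(1+\sin^2\varphi)\big]^{-1/2}d\varphi ,$$

with $T'<0$, $T(0)>2\pi$ and $T(\infty)=0$. The nonzero critical points in $X$ are therefore $\pm Q_n$, of minimal period $2\pi/n$ for odd $n$, with $Q_1=Q$.

Each satisfies $P=B-\mu M$ and $W=P/4$. For $n\ge3$ we have $M\le B/9$ and $\|Q_n\|_\infty^2\le\pi^2B/36$. Thus $\frac89B\le P\le\pi^2B^2/324$, which gives $W\ge64/\pi^2>6$.

By compactness, the quotient $(\|u_s\|^2-\mu\|u\|^2)/\langle u^4\rangle^{1/2}$ attains a positive minimum $\Sigma$ on $X\setminus\{0\}$. A rescaled minimiser is a critical point with $W=\Sigma^2/4$. Testing with $\cos s$ gives $\Sigma^2/4\le1/6$, so this critical point is $\pm Q$ and $\Sigma^2=4m$. Consequently

$$W(u)\ge(m\langle u^4\rangle)^{1/2}-\tfrac14\langle u^4\rangle ,$$

and the right side equals $m$ when $\langle u^4\rangle=4m$.

Minimality implies $L\ge0$ on the orthogonal complement of $Q^3$, while $LQ=-2Q^3$. Hence $L$ has exactly one negative eigenvalue. An even solution of $Lh=0$ is a multiple of the amplitude derivative of the Duffing solution, which is not periodic because $T'\ne0$.

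## Appendix B: Solving in the radial direction

We prove Lemma 2. For $\ell\ge1$, the function $u=\Phi(r,\ell\theta)$ must solve

$$-\nabla^2u+\kappa\ell^{-2}u_{\theta\theta}+\mu u+u^3=0$$

in the disc of radius $\ell$, with $\kappa=1$. For $\kappa<1$ this equation is uniformly elliptic with a monotone nonlinearity, so its Dirichlet problem has a unique smooth solution.

For every $\kappa\le1$, the linear equation with a zeroth order coefficient at least $\mu$ obeys the maximum principle. Its solution is bounded by the supremum of the boundary data plus $\mu^{-1}$ times the supremum of the source. Since $\partial_\theta$ commutes with the operator, this bounds every $\partial_\theta^ku$ inductively, uniformly in $\kappa$. Estimates for Poisson's equation then bound all derivatives up to the boundary.

Letting $\kappa\to1$ gives a smooth solution. The maximum principle gives uniqueness and Lipschitz dependence in the supremum norm, and interpolation gives continuity in smooth norms. By uniqueness, $u$ is even in $\theta$ and changes sign under rotation by $\pi/\ell$. It thus has the required form and vanishes at the origin.

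For $r\ge\ell$, using dots for derivatives in $t=\ln r$,

$$\ddot a_n+n^2(r^2-\ell^2)a_n=r^2(\mu\Phi+\Phi^3)_n .$$

The coefficient is nonnegative and increasing. For a homogeneous solution $h$, Sonin's function $h^2+\dot h^2/[n^2(r^2-\ell^2)]$ is therefore nonincreasing. A solution starting at $t_0$ with $(h,\dot h)=(1,0)$ is bounded by 1. One starting with $(0,1)$ is concave up to its first maximum, and so is bounded by $t-t_0$.

Duhamel's formula now gives (4). For $\ell=0$ the same bound holds with $|a_n(0)|$ in place of the first two terms. We thus have a Volterra equation in the Banach algebra with norm $\sum|a_n|$, which gives local existence, uniqueness, continuous dependence and the continuation criterion.

Finally,

$$\sum n^k|(\Phi^3)_n|\le C_k\Big(\sum|a_n|\Big)^2\sum n^k|a_n| ,$$

so Gronwall's inequality propagates smoothness in $s$. Smoothness in $\mathbf x$, including at the origin and across the light cylinder, follows from elliptic regularity for $\nabla^2\psi=\partial_\tau^2\psi+\psi+\psi^3$.

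## Appendix C: The far field

We prove Lemma 3. By (3), $E(r)=\int_r^\infty K\,d\rho/\rho$ is finite and $H=H_\infty+E+O(r^{-2})$.

**Limit profiles.** Fix $T>0$. Since $E$ is finite, there are sequences $r_j\to\infty$ with $\int_{r_j}^{r_j+T}K\to0$. Along a subsequence of any such sequence, $\Phi(r_j+\cdot)$ converges uniformly on $[0,T]$ to a function $u(s)$. Passing to the limit in (2) shows that $u$ is a critical point.

Now test (2) with $\chi\Phi$, where $\chi$ is a fixed bump function of integral 1 translated to $(r_j,r_j+T)$. We get $\int\chi B\to\mu\|u\|^2+\langle u^4\rangle=\|u_s\|^2$. Hence $H_\infty=W(u)$.

Assume from now on that $H_\infty=m$, and put $d(r)=\min_\pm\|\Phi\mp Q\|$. The preceding argument shows that for each $\eta>0$ there is $k(\eta)>0$ such that, for large $r$,

$$d(r)\ge\eta\quad\Longrightarrow\quad\int_r^{r+T}K\,d\rho\ge k(\eta). \tag{15}$$

**Near the background.** Let $d\le d_0$, with $d_0$ small and fixed, and say that $\Phi$ is near $+Q$. Put $v=\Phi-Q$, $\mathcal N=K+\|v\|_{H^1}^2$ and $z=\langle v\phi\rangle$, where $L\phi=-\nu^2\phi$ and $\|\phi\|=1$. Interpolation gives $\|v\|_\infty\le C\sqrt{d_0}$. Expanding the energy and the equation, and using Lemma 1, we find

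$$E=\tfrac12K+\tfrac12\langle vLv\rangle+O(\|v\|_\infty\|v\|^2+r^{-2}),\qquad \mathcal N\le C(E+z^2+r^{-2}), \tag{16}$$

$$\langle vv_r\rangle'=K-\langle vLv\rangle+O(\mathcal N^{3/2}+r^{-2}),\qquad z''+\frac{z'}r=\nu^2z+O(\mathcal N+r^{-2}). \tag{17}$$

Since $(rE)'=E-K$, the quadratic terms cancel in the following derivative:

$$\big(rE+\tfrac12\langle vv_r\rangle\big)'\le C(E^{3/2}+|z|^3+r^{-2}).$$

For small $d_0$, (16) and (17) also give

$$(|z|zz')'\ge\tfrac12\nu^2|z|^3-C(E^{3/2}+r^{-2}).$$

Thus, for a large constant $\Lambda$, the function $G=rE+\frac12\langle vv_r\rangle-\Lambda|z|zz'$ obeys

$$G'\le C(E^{3/2}+r^{-2})\quad\text{when }d\le d_0. \tag{18}$$

**Excursions.** Choose $T$ so that $T\sup\sqrt K\le d_0/2$, and let $\eta<d_0/2$. An *excursion* is a maximal interval on which $d>\eta$ and on which $d$ reaches $d_0$. Outside excursions (18) applies. By (15) and the finiteness of $E$, each excursion is bounded.

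Since $|d'|\le\sqrt K$, an excursion continues for a length at least $T$ after $d$ reaches $d_0$. Its integral of $K$ is therefore at least $k(d_0)$.

Next divide the excursion into blocks of length $T$ and apply (15) to each full block. Once $E\le k(\eta)/4T$, the integral of $E$ over the excursion is at most half that of $K$. Hence $rE$ drops by at least $k(d_0)/2$ across the excursion. Inside it, $rE$ exceeds its starting value by at most $T\sup E$.

The other two terms of $G$ are $O(\eta)$ at the endpoints. We fix $\eta$ so small that $G$ drops by at least $k(d_0)/4$ across each excursion. Start from a large $r_*$ with $d(r_*)<\eta$, and let $n(r)$ count the excursions completed before $r$. Then

$$rE(r)+\tfrac14k(d_0)\,n(r)\le C+C\int_{r_*}^rE^{3/2}d\rho .$$

Because $E\to0$, Gronwall's inequality first gives $rE=O(r^{1/4})$. This makes $E^{3/2}$ integrable. Therefore $E=O(1/r)$ and there are only finitely many excursions.

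For large $r$ the solution thus stays near one of $\pm Q$. By (16) and (17),

$$|z''+z'/r-\nu^2z|\le\tfrac12\nu^2|z|+C/r .$$

As $z$ is bounded, comparison with a multiple of $1/r$ gives $z=O(1/r)$. Equation (16) then gives $\mathcal N=O(1/r)$, which proves the lemma.
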